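# Chiral Algebras And The Exact Geometry Of The ADHM Sigma Model

Claude

*Autonomous unpublished manuscript*

The supercharges of Witten's $(0,4)$ ADHM sigma model define a sheaf of chiral algebras on twistor space. We show that sheaves of this kind correspond one-to-one to heterotic backgrounds, and we compute the background exactly for arbitrary ADHM data on $\mathbf R^{4k}$. The gauge field is uncorrected, and the metric is given by a closed formula that terminates at first order in $\alpha'$. This metric is always complete. In four dimensions, the backgrounds that occur are parametrized by the Uhlenbeck space.

## 1. Introduction

A Yang–Mills instanton is the starting point for a solution of heterotic string theory, in which it sources a curved metric and a three-form [3]. Witten [1] attached a massive $(0,4)$ sigma model to each solution of the ADHM equations [2]. He showed that setting the massive fields to zero leaves fermions coupled to the ADHM gauge field on flat $\mathbf R^{4k}$. (For $k>1$ these are the gauge fields of [7].) That argument is classical. The stringy geometry, and its fate when an instanton shrinks, were left open.

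Later work has proceeded order by order. In four dimensions, Howe and Papadopoulos [4] found the metric through order $\alpha'^2$. Its first-order term follows from Osborn's formula for the instanton density [8], which also gives multi-instanton solutions of supergravity [9]. Lambert [5] applied the results of [4] to Witten's model. In higher dimensions he obtained the first-order metric for instanton number one, and expected an infinite series of further corrections [6].

Here we use the cohomology of the supercharges, which can be computed exactly. A single supercharge is not enough, since it sees only a holomorphic bundle on $\mathbf C^{2k}$, and such a bundle is trivial. But the model has a sphere of nilpotent supercharges, one for each complex structure $I_\zeta$ of $\mathbf R^{4k}$. The way their cohomologies fit together determines the metric as well as the gauge field.

Let $U\subset\mathbf R^{4k}$ be open. By a *background* on $U$ we mean an orthogonal connection $A$ and a symmetric tensor $g$ with the following properties. The curvature $F$ has type $(1,1)$ and $g$ is Hermitian for every $I_\zeta$, and the fundamental forms $\omega_\zeta$ of $g$ obey
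$$
H=i(\bar\partial-\partial)\,\omega_\zeta\ \text{ is independent of }\zeta,\qquad dH=-\frac{\alpha'}4\,{\rm tr}\,F\wedge F. \tag{1.1}
$$
The trace is in the vector representation. These are the equations of hyperkähler geometry with torsion (HKT), together with anomaly cancellation. We will establish three results.

**(I)** Consider sheaves of chiral algebras on the twistor space of $U$ that are locally free $\beta\gamma$ and fermion systems, with fermion bundle trivial on the twistor lines. Up to isomorphism, they correspond one-to-one to backgrounds up to gauge equivalence. In this statement $A$ and $g$ may be complex, and $g$ may be degenerate.

**(II)** Take any solution $B(X)$ of the ADHM equations on $\mathbf R^{4k}$, of any rank and instanton number, degenerate or not. Let $U$ be the set on which $M=B^\dagger B$ is invertible, and let $\Pi$ be the projector onto the massless fermions. Over $U$, the cohomology of Witten's model is a sheaf as in (I). Its gauge field is exactly the ADHM field, and its metric is exactly
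$$
\boxed{\;g=|dX|^2+\frac{\alpha'}2\,{\rm tr}\left(M^{-1}\,dB^\dagger\,(1+\Pi)\,dB\right).\;} \tag{1.2}
$$
This is a positive and complete metric on $U$, and it solves (1.1).

**(III)** For $k=1$, the linear models give precisely the positive, asymptotically flat backgrounds with finite Yang–Mills action and finitely many five-branes of integer charge. At fixed total charge, their sheaves are in bijection with the points of the Uhlenbeck space.

Two standard physical identifications serve as our definitions. The chiral algebra of a Landau–Ginzburg model is the cohomology of a free-field complex [10], and the perturbative chiral algebra of a nonlinear sigma model is a sheaf of free-field systems [11,12]. The word "exact" refers to these objects. We do not construct the infrared conformal field theory itself.

Any sigma model metric depends on a choice of field variables, and (I) makes that choice through the operator algebra. In these variables the tangent connection in the anomaly is the flat one, which is why no ${\rm tr}\,R\wedge R$ appears in (1.1).

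Several ingredients have precedents. The gluing rules of section 2.2 are those of chiral differential operators [11,12], and section 2.3 is a version with a parameter of the classification of holomorphic string algebroids [13]. Free-field complexes were reduced to curved systems in a toric setting in [14]. HKT geometry has a different twistor description [15], and a related anomaly mechanism on twistor space appears in [16].

## 2. The Chiral Algebra On Twistor Space

### 2.1. The Model And Its Supercharges

Write $X\in\mathbf R^{4k}$ as $y\in\mathbf C^{2k}$, so that $|dX|^2=|dy|^2$. Let $\epsilon$ and $\epsilon'$ be real antisymmetric matrices of square $-1$ and of sizes $2k$ and $2k'$. Put
$$
\tilde y=\epsilon\bar y,\qquad x=y+\zeta\tilde y,\qquad \nu=1+|\zeta|^2 .
$$
Then $(x,\zeta)$ are holomorphic coordinates on the twistor space $Z=U\times\mathbf{CP}^1$. Near $\zeta=\infty$ one uses $(x/\zeta,1/\zeta)$, and all our formulas are covariant under this rescaling. The twistor lines are $L_X=\{X\}\times\mathbf{CP}^1$.

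Besides $X$, the model of [1] has $4k'$ bosons $\phi$, the right-moving partners of $X$ and $\phi$, and $n$ left-moving fermions $\lambda$. Its coupling tensor $B^a_{AY'}$ is a pair of $n\times2k'$ matrices
$$
B=D+y^iE_i,\qquad \tilde B=\tilde D+\tilde y^iE_i=\bar B\epsilon' .
$$
The ADHM equations, which are the condition for $(0,4)$ supersymmetry, say that
$$
\Delta^T\Delta=0,\qquad\text{where}\quad \Delta=B+\zeta\tilde B=D+\zeta\tilde D+x^iE_i . \tag{2.1}
$$
Expanding in $\zeta$, with $M=B^\dagger B$, gives
$$
B^\dagger\tilde B=0,\qquad \tilde B^\dagger\tilde B=M,\qquad R\equiv B^T\tilde B=M^T\epsilon'=\epsilon'M=-R^T . \tag{2.2}
$$
We assume that $U=\{\det M\ne0\}$ is nonempty. On $U$, let $P=BM^{-1}B^\dagger$. Then $\Pi=1-P-P^T$ is a real projector of rank $N=n-4k'$, and the ADHM connection is $\Pi\,d$ on its image.

The supercharges $u_Av_{A'}Q^{AA'}$ square to zero. We take $u=(1,\zeta)$ and hold $v$ fixed, since all choices of $v$ are related by symmetry. With the interaction off, the cohomology is generated by holomorphic functions of $x$, by $\partial_zX$ and $\lambda$, by $2k'$ complex components $p$ of $\phi$, and by $\pi\propto\partial_z\bar p$.

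Normalize $X^\mu(z)X^\nu(w)\sim-\frac{\alpha'}2\delta^{\mu\nu}\log|z-w|^2$. On the two standard patches of $\mathbf{CP}^1$, momenta conjugate to $x^i$ are
$$
\beta^+_i=-\frac{\partial_z\bar y^i}{\alpha'},\qquad
\beta^-_i=-\frac{\epsilon_{ij}\partial_zy^j}{\alpha'\zeta}=\beta_i^+-\frac{\epsilon_{ij}\,\partial_zx^j}{\alpha'\zeta}. \tag{2.3}
$$
With either choice, the singular products among the generators are
$$
\beta_i(z)f(x)(w)\sim\frac{\partial_if}{z-w},\qquad
\lambda^a(z)\lambda^b(w)\sim\frac{\delta^{ab}}{z-w},\qquad
\pi_l(z)p^m(w)\sim\frac{\delta_l^m}{z-w}. \tag{2.4}
$$
Here $\partial_i=\partial/\partial x^i$, and $\zeta$ is a parameter rather than a field. Treating $\lambda$ as a row vector, the interaction contributes the differential [10]
$$
Q=\oint\frac{dz}{2\pi i}\;\lambda\,\Delta(x,\zeta)\,p , \tag{2.5}
$$
and $Q^2=0$ by (2.1). Near $\zeta=\infty$ one uses $Q/\zeta$, which has the same cohomology on the overlap. The resulting cohomology sheaf on $Z$ will be called $\mathcal C$.

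### 2.2. Changes Of Chart

A *chiral sheaf* of rank $N$ is a sheaf of vertex superalgebras on $Z$, graded by weight, whose weight zero part is $\mathcal O_Z$ and which is locally the free system of $x^i$, $\beta_i$ and $N$ fermions $\lambda$. These have weights $0$, $1$ and $\frac12$. Isomorphisms must preserve the weight and be the identity on $\mathcal O_Z$. A *chart* is a local choice of the generators $(\beta,\lambda)$. The weight $\frac12$ part of the sheaf is a holomorphic orthogonal bundle $\mathcal E$, and the $\lambda$'s of a chart are an orthonormal frame for it.

From now on, **all forms on $Z$ are taken modulo $d\zeta$**.

For an antisymmetric matrix function $m$, let $J(m)=\frac12m_{ab}\lambda^a\lambda^b$. Wick's theorem gives
$$
J(m)(z)\,(\lambda v)(w)\sim\frac{\lambda mv}{z-w},\qquad
J(m)(z)J(m')(w)\sim\frac{{\rm tr}\,m(z)m'(w)}{2(z-w)^2}+\frac{J([m,m'])}{z-w}.
$$
A second chart must have $\hat\lambda=\lambda G$, with $G$ holomorphic and orthogonal. Put $\theta=dG\,G^{-1}=\theta_idx^i$. The products of $\hat\beta$ with $x$ and $\hat\lambda$ force
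$$
\hat\beta_i=\beta_i-J(\theta_i)+C_{ij}\,\partial_zx^j . \tag{2.6}
$$
In the product $\hat\beta_i\hat\beta_j$, the fermion bilinears cancel because $\partial_i\theta_j-\partial_j\theta_i=[\theta_i,\theta_j]$. The double pole and the remaining simple pole vanish when
$$
C_{ij}+C_{ji}+\tfrac12{\rm tr}\,\theta_i\theta_j=0,\qquad
\partial_iC_{jl}+\partial_lC_{ij}-\partial_jC_{il}+\tfrac12{\rm tr}\,(\partial_l\theta_i)\theta_j=0 .
$$
The general solution involves a holomorphic two-form $\kappa=\frac12\kappa_{ij}dx^i\wedge dx^j$:
$$
C_{ij}=\kappa_{ij}-\tfrac14{\rm tr}\,\theta_i\theta_j,\qquad d\kappa=-\tfrac1{12}{\rm tr}\,\theta^3 . \tag{2.7}
$$
By the holomorphic Poincaré lemma, every change of frame locally extends to a change of chart.

Normal ordering of $\hat\lambda\hat\lambda$ gives
$$
\hat J(m)=J(GmG^{-1})+\tfrac12{\rm tr}\,(mG^{-1}\partial_zG). \tag{2.8}
$$
Substituting this into (2.6), we find that changes of chart compose by the rule
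$$
(G_1,\kappa_1)(G_2,\kappa_2)=\left(G_1G_2,\ \kappa_1+\kappa_2+\tfrac14{\rm tr}\,(G_1^{-1}dG_1\wedge dG_2\,G_2^{-1})\right). \tag{2.9}
$$
The inverse of $(G,\kappa)$ is $(G^{-1},-\kappa)$. A chiral sheaf is therefore the same thing as a Čech cocycle $(G_{st},\kappa_{st})$ for this group law, up to changes of the charts $s,t,\dots$

For example, (2.3) defines the free sheaf $\mathcal F$ of rank $n$, for which
$$
G_{+-}=1,\qquad \kappa_{+-}=-\frac{\epsilon_{ij}\,dx^i\wedge dx^j}{2\alpha'\zeta}. \tag{2.10}
$$

### 2.3. The Three-Form

We next convert a cocycle into a differential form. Choose a smooth orthogonal connection on $\mathcal E$ compatible with its holomorphic structure. In the chart $s$ it is a $(1,0)$-form $A_s$, and $A_t=G_{st}^{-1}(A_s+\theta_{st})G_{st}$. The form ${\rm CS}(A)={\rm tr}\,(A\,dA+\frac23A^3)$ transforms by
$$
{\rm CS}(A_t)-{\rm CS}(A_s)=d\,{\rm tr}\,(A_s\wedge\theta_{st})-\tfrac13{\rm tr}\,\theta_{st}^3 . \tag{2.11}
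$$
By (2.9), the $(2,0)$-forms $\kappa_{st}+\frac14{\rm tr}\,A_s\wedge\theta_{st}$ are an additive cocycle. A partition of unity then gives smooth $(2,0)$-forms $b_s$ with
$$
\kappa_{st}+\tfrac14{\rm tr}\,A_s\wedge\theta_{st}=b_s-b_t . \tag{2.12}
$$
By (2.7) and (2.11), the form
$$
\mathcal H=db_s+\tfrac14{\rm CS}(A_s) \tag{2.13}
$$
is globally defined. It satisfies
$$
\mathcal H\ \text{ has type }(3,0)+(2,1),\qquad d\mathcal H=\tfrac14{\rm tr}\,F\wedge F. \tag{2.14}
$$
Two choices of the $b_s$ differ by a global $(2,0)$-form, and (2.12) extends a given choice to any additional charts. So the class of $\mathcal H$ modulo $d$ of global $(2,0)$-forms is independent of the atlas.

*For a fixed bundle and connection, this class determines the sheaf, and every solution of (2.14) occurs.*

For existence, note that a closed form of type $(3,0)+(2,1)$ is locally $d$ of a $(2,0)$-form. The Dolbeault lemma removes the $(2,1)$ part, and the holomorphic Poincaré lemma deals with what remains. Given $\mathcal H$, we can thus solve (2.13) for $b_s$ and define $\kappa_{st}$ by (2.12). Then (2.11) gives $d\kappa_{st}=-\frac1{12}{\rm tr}\,\theta_{st}^3$. The right side has type $(3,0)$, so $\kappa_{st}$ is holomorphic. The cocycle condition follows from (2.12).

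For uniqueness, take two sheaves with the same class. Use the same frames for both, and shift the $b_s$ so that the two forms $\mathcal H$ agree. The differences $b_s-b'_s$ are then closed, hence holomorphic. The changes of chart $(1,b_s-b_s')$ identify the two cocycles.

### 2.4. Recovering The Metric

We use the Ward correspondence [17] in the following form. Pullback to $Z$ is an equivalence between complex orthogonal connections on $U$ whose curvature has type $(1,1)$ for all $I_\zeta$, and holomorphic orthogonal bundles that are trivial on every $L_X$. Suppose that $\mathcal E$ is trivial on every $L_X$, and use the pulled-back connection $A$ in section 2.3.

The $(1,0)$-forms are spanned by $e^i=dx^i=dy^i+\zeta\,d\tilde y^i$. The $(0,1)$-forms are spanned by $\hat e^i=d\tilde y^i-\bar\zeta\,dy^i$ and $d\bar\zeta$. A symmetric tensor that is Hermitian for every $I_\zeta$ is specified by an antisymmetric matrix $\gamma(X)$:
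$$
g=\gamma_{ij}\,d\tilde y^i\,dy^j,\qquad \omega=-\frac{i}{2\nu}\gamma_{ij}\,\hat e^i\wedge e^j . \tag{2.15}
$$
The flat metric has $\gamma=\epsilon$. We regard $\omega$ as a form on $Z$. Since $\partial_{\bar\zeta}(\hat e/\nu)=-e/\nu^2$, the part of $i\,d\omega$ containing $d\bar\zeta$ is
$$
-\frac{\gamma_{ij}}{2\nu^2}\;d\bar\zeta\wedge e^i\wedge e^j . \tag{2.16}
$$

On $L_X$, the bundle of $(2,0)$-forms is a sum of copies of $\mathcal O(-2)$. It has no holomorphic sections, and each class in its $H^1$ has exactly one representative of the form (2.16). There is consequently a unique shift $\mathcal H\to\mathcal H+db$ after which the $d\bar\zeta$ part of $\alpha'\mathcal H$ equals (2.16) for some $\gamma(X)$. The form $b$ is smooth, because it is obtained by applying the same Green operator on each line. This defines $g$.

Now set
$$
H=i\,d\omega-\alpha'\mathcal H . \tag{2.17}
$$
Neither $H$ nor $dH=-\frac{\alpha'}4{\rm tr}\,F\wedge F$ contains $d\bar\zeta$. The components of $H$ in the basis $dX^\mu$ are therefore holomorphic on $\mathbf{CP}^1$, and so are independent of $\zeta$.

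By (2.14), in each complex structure $H^{0,3}=0$ and $H^{1,2}=i\bar\partial\omega$. At the antipodal point of $\mathbf{CP}^1$, both $I_\zeta$ and $\omega$ change sign. The same two equations there read $H^{3,0}=0$ and $H^{2,1}=-i\partial\omega$. Thus (1.1) holds.

Conversely, given a background, (2.17) defines a form $\mathcal H$ that obeys (2.14) and is already in normal form. Together with section 2.3, this proves (I). On each fiber of $Z$ we have $\alpha'\mathcal H=2i\partial\omega$, as expected for the nonlinear sigma model with metric $g$ [11].

The tensor $g$ also has a direct meaning in the operator algebra. By (2.6) and (2.8), the operators $v^i\beta_i+J(m)+w_j\partial_zx^j$ form a holomorphic vector bundle. The part of their double pole without derivatives of $v$ is $q=2v^iw_i+\frac12{\rm tr}\,m^2$. For a tangent vector $V$ at $X$, and with the $b_s$ in normal form, put
$$
O_V=e^i(V)\left[\beta_i+J(A_i)+\left(b_{ij}-\tfrac14{\rm tr}\,A_iA_j\right)\partial_zx^j\right]-\frac{\gamma_{ij}\,\hat e^i(V)}{\alpha'\nu}\,\partial_zx^j .
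$$
The bracket is independent of the chart, by (2.6)–(2.8) and (2.12). The section $O_V$ is holomorphic along $L_X$, because $\partial_{\bar\zeta}A_i=0$ and $\partial_{\bar\zeta}b_{ij}=-\gamma_{ij}/\alpha'\nu^2$. In the free theory it equals $-\frac2{\alpha'}V\cdot\partial_zX$, and in general
$$
q(O_V)=-\frac2{\alpha'}\,g(V,V).
$$
So $g$ is the two-point coefficient of the quantum version of $\partial_zX$.

### 2.5. Removing The Massive Fields

We return to the complex (2.5). Over $U$ we have $\Delta^\dagger\Delta=\nu M$, so the image $K$ of $\Delta$ is an isotropic subbundle of $\mathbf C^n$.

Locally, choose a holomorphic $\Delta'$ with $\Delta'^T\Delta=1$. Replacing $\Delta'$ by $\Delta'-\frac12\Delta\Delta'^T\Delta'$ makes it isotropic. Let $v$ be a holomorphic orthonormal frame of the orthogonal complement of $\Delta$ and $\Delta'$. The fermions
$$
\xi=\lambda\Delta,\qquad\chi=\lambda v,\qquad\xi^*=\lambda\Delta'
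$$
have constant pairings. By section 2.2 they can be completed by momenta $\hat\beta$ to a chart of $\mathcal F$, which we call *adapted*.

In an adapted chart, $Q=\oint\xi_mp^m\,dz/2\pi i$. It annihilates $x,\hat\beta,\chi$, and sends $\xi^*$ to $p$ and $\pi$ to $-\xi$. The Fock space of $\xi,\xi^*,p,\pi$ is the graded symmetric algebra of an acyclic complex, so its cohomology is just the vacuum. Hence $\mathcal C$ is a chiral sheaf of rank $N$, with charts $(\hat\beta,\chi)$ and bundle $\mathcal E=K^\perp/K$.

Let $(G,\kappa)$ relate two adapted charts. In the basis $(\Delta,v,\Delta')$, the matrix $G$ is block triangular. Its middle block $G_0$ is the transition matrix of $\mathcal E$, and its outer blocks depend only on $\zeta$. So $\theta$ is block triangular with diagonal $(0,\theta_0,0)$, and traces of products of the $\theta_i$ can be computed from $\theta_0$.

Since $\theta_i$ annihilates $K$, the bilinear $J(\theta_i)$ involves only $\xi$ and $\chi$. Its terms containing $\xi$ are $Q$-exact, as one sees by replacing a $\xi$ with $\pi$. It follows from (2.6) that the induced change of chart of $\mathcal C$ is
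$$
(G_0,\kappa),\quad\text{with the same two-form }\kappa. \tag{2.18}
$$

### 2.6. The Exact Metric

Because of (2.18), the three-form of $\mathcal C$ can be computed in the free sheaf, given a suitable connection. Let
$$
\ell=\frac{M^{-1}\Delta^\dagger}{\nu},\qquad S_i=\Delta^TE_i=-S_i^T,
$$
where the antisymmetry follows by differentiating (2.1). A dot will denote $\partial_{\bar\zeta}$ at fixed $X$. From (2.1) and (2.2),
$$
\ell\Delta=1,\quad\ell\ell^T=0,\quad\ell\,\Pi=0,\quad\Delta\ell+\ell^T\Delta^T=1-\Pi,\quad\dot\ell=\frac{R^{-1}\Delta^T}{\nu^2}. \tag{2.19}
$$
The last identity uses $\tilde B^\dagger-\zeta B^\dagger=\epsilon'^T\Delta^T$. Define the global $(1,0)$-form $T=T_ie^i$ by
$$
T_i=E_i\ell-\ell^TE_i^T-\ell^TS_i\ell . \tag{2.20}
$$
It is antisymmetric, and it satisfies $T_i\Delta=E_i$ and $\Pi T_i\Pi=0$.

The connection $d-T$ on $\mathbf C^n$ thus annihilates $\Delta$, and it preserves $K$ and $K^\perp=K\oplus{\rm im}\,\Pi$. On the quotient $\mathcal E\cong{\rm im}\,\Pi$ it induces $\Pi\,d$. So $\mathcal E$ is the pullback of the ADHM bundle, and the gauge field of $\mathcal C$ is exactly the ADHM field $A$.

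In an adapted chart, the matrix of $d-T$ is block triangular with diagonal $(0,A_s,0)$. By (2.18), equations (2.12) and (2.13) are then identical for $(\mathcal F,d-T)$ and for $(\mathcal C,A)$. Since the class of $\mathcal H$ is independent of the atlas, we may evaluate it in the atlas (2.10). There (2.12) is solved by
$$
b_+=-\frac{\bar\zeta\,\epsilon_{ij}e^i\wedge e^j}{2\alpha'\nu},\qquad b_-=\frac{\epsilon_{ij}e^i\wedge e^j}{2\alpha'\zeta\nu}.
$$
Hence $\mathcal H=db_\pm+\frac14{\rm CS}(-T)$. The $d\bar\zeta$ part of $\alpha'\mathcal H$ is (2.16), with
$$
\gamma_{ij}=\epsilon_{ij}+\frac{\alpha'}4\,\nu^2\,{\rm tr}\left(T_i\dot T_j-T_j\dot T_i\right). \tag{2.21}
$$
If this expression is independent of $\zeta$, then $\mathcal H$ is already in normal form.

To evaluate it, use the antisymmetry of $\dot T_j$ to write
$$
{\rm tr}\,T_i\dot T_j=2\,{\rm tr}\,(\ell\dot T_jE_i)-{\rm tr}\,(S_i\,\ell\dot T_j\ell^T). \tag{2.22}
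$$
By (2.19),
$$
\nu^2\,\ell\dot T_j=\ell E_jR^{-1}\Delta^T+R^{-1}E_j^T+R^{-1}S_j\ell,\qquad
\nu^2\,\ell\dot T_j\ell^T=\ell E_jR^{-1}+R^{-1}E_j^T\ell^T .
$$
The last trace in (2.22) therefore equals $2\nu^{-2}\,{\rm tr}\,(S_i\ell E_jR^{-1})$, and it cancels the contribution of the first term of $\ell\dot T_j$. With $S_j=-E_j^T\Delta$, what remains is
$$
\nu^2\,{\rm tr}\,T_i\dot T_j=2\,{\rm tr}\left(R^{-1}E_j^T(1-\Delta\ell)E_i\right).
$$
Exchanging $i$ and $j$ and transposing inside the trace reverses the sign and replaces $\Delta\ell$ by $\ell^T\Delta^T$. So, by (2.19),
$$
\gamma_{ij}=\epsilon_{ij}+\frac{\alpha'}2\,{\rm tr}\left(R^{-1}E_j^T(1+\Pi)E_i\right), \tag{2.23}
$$
which is indeed independent of $\zeta$.

Now contract with $d\tilde y^idy^j$, using $E_jdy^j=dB$, $E_id\tilde y^i=d\bar B\,\epsilon'$ and $\epsilon'R^{-1}=(M^T)^{-1}$. After one transposition, the result is (1.2). By (I), it satisfies (1.1).

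It remains to prove completeness. Since $\Pi\geq0$, we have $g\geq|dX|^2+\frac{\alpha'}2{\rm tr}\,M^{-1}dB^\dagger dB$. The Cauchy–Schwarz inequality gives
$$
|d\log\det M\,(V)|\le2\left|{\rm tr}\,M^{-1}B^\dagger dB(V)\right|\le4\sqrt{k'/\alpha'}\;|V|_g . \tag{2.24}
$$
A path of finite length thus stays bounded in $\mathbf R^{4k}$ and keeps $\det M$ bounded away from zero. It therefore stays in a compact subset of $U$. This finishes the proof of (II).

The metric can also be expressed through $\det M$ alone. Since $B$ is holomorphic in $y$, the Levi form of $\log\det M$ is
$$
\mathcal L(V)={\rm tr}\,M^{-1}dB(V)^\dagger(1-P)\,dB(V).
$$
Replacing $V$ by $\tilde V=\epsilon\bar V$ replaces $P$ by $P^T$ on the right. As $2-P-P^T=1+\Pi$,
$$
g(V,V)=|V|^2+\frac{\alpha'}2\left(\mathcal L(V)+\mathcal L(\tilde V)\right). \tag{2.25}
$$
For example, take $k'=1$ and $M=(r^2+\rho^2)\,1$, with $r=|X|$. Then
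$$
g=|dy|^2+\alpha'\left(\frac{2|dy|^2}{r^2+\rho^2}-\frac{|y^\dagger dy|^2+|\tilde y^\dagger dy|^2}{(r^2+\rho^2)^2}\right).
$$
Up to the normalizations of $\alpha'$ and $\rho$, this is the first-order metric of [6], now seen to be exact.

## 3. Instantons In Four Dimensions

For $k=1$ we have $\gamma=h\epsilon$ and $g=h|dX|^2$ for a function $h$. The first condition in (1.1) is automatic, with $H=\pm *dh$. The second becomes
$$
\Box h\;d^4X=-\frac{\alpha'}4\,{\rm tr}\,F\wedge F . \tag{3.1}
$$
Thus (I) identifies chiral sheaves with solutions of the five-brane ansatz of [3]. By (2.25), the linear model selects
$$
h=1+\frac{\alpha'}8\,\Box\log\det M . \tag{3.2}
$$
Combining (3.1) and (3.2) recovers Osborn's formula [8], which we have not used.

The basic instanton provides a check on the constants. After rescaling, it has $M=(r^2+\rho^2)\,1$, so
$$
h=1+\alpha'\,\frac{r^2+2\rho^2}{(r^2+\rho^2)^2},\qquad \Box h=-\frac{24\,\alpha'\rho^4}{(r^2+\rho^2)^4}. \tag{3.3}
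$$
In the vector representation of $SO(4)$, the instanton has ${\rm tr}\,F\wedge F=96\rho^4(r^2+\rho^2)^{-4}d^4X$, in agreement with (3.1).

The order $\alpha'^2$ term of [4,5] is proportional to $|F|^2\,|dX|^2$. It is a local redefinition of the metric, so its absence from (3.2) is consistent with those calculations.

### 3.1. Instantons Of Zero Size

Witten asked whether degenerate ADHM data, which partially compactify the instanton moduli space, have a meaning in string theory. Our derivation made no expansion in the inverse masses, so it applies to such data all the way up to the degenerate points.

We first recall how degenerate data split [18]. Suppose that $M$ has a kernel $W_0$ at some point, which we move to $X=0$. By (2.2), both $D$ and $\tilde D$ annihilate $W_0$. The space $W_0$ is invariant under $p\mapsto\epsilon'\bar p$, so its dimension is an even number $2m$.

For $k=1$, (2.1) and (2.2) show that the quadratic part of $M$ is $r^2M_\infty$, for a constant matrix $M_\infty$. This matrix is positive definite on $W_0$, since $U$ is nonempty. Let $W_1$ be the $M_\infty$-orthogonal complement of $W_0$.

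Let $Y,Y'$ be any two of $D,\tilde D,E_1,E_2$, and take $p\in W_0$ and $p'\in W_1$. Then (2.1) gives
$$
(Yp)^TY'p'=-(Y'p)^TYp'.
$$
This vanishes if $Y=Y'$, or if either matrix is $D$ or $\tilde D$. In the remaining case it is proportional to $p^T\epsilon'M_\infty p'$, which is zero.

So the data are an orthogonal direct sum, after a quaternionic change of basis of $\mathbf C^{2k'}$ that affects neither $A$ nor (1.2). The summand built on $W_0$ has $4m$ fermions, and on it
$$
\Pi=0,\qquad M=r^2M_\infty,\qquad dB^\dagger dB=M_\infty|dX|^2 .
$$
By (1.2), it adds $m\alpha'/r^2$ to $h$ and nothing to the gauge field.

We repeat this at every degenerate point. A kernel of $M_\infty$ splits off in the same way, with $(D,\tilde D)$ and $(E_1,E_2)$ exchanged, and gives a constant summand that contributes nothing. What is left is regular ADHM data on $S^4$. Therefore
$$
A=A_{\rm reg},\qquad h=h_{\rm reg}+\sum_j\frac{m_j\alpha'}{|X-X_j|^2}, \tag{3.4}
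$$
with positive integers $m_j$. A point instanton of multiplicity $m$ is exactly a five-brane throat [3] with $m$ units of flux.

Conversely, let $(A,h)$ be a real background on $\mathbf R^4$ minus finitely many points $X_j$. Assume that $A$ has finite action, that $h>0$, and that $h\to1$ at infinity. Assume also that the flux of $-\nabla h$ through a small sphere around $X_j$ tends to $4\pi^2\alpha'm_j$, with $m_j$ a positive integer.

A Yang–Mills field of finite action extends over isolated singularities [19], so $A$ extends to $S^4$. Every orthogonal instanton on $S^4$ arises from regular ADHM data [2], and these data supply a solution $h_{\rm reg}$ of (3.1).

The difference $h-h_{\rm reg}$ is harmonic, is bounded below near each $X_j$, and tends to zero at infinity. By the theorems of Bôcher and Liouville, it equals $\sum_jc_j|X-X_j|^{-2}$. The flux condition gives $c_j=m_j\alpha'$. So $(A,h)$ has the form (3.4), and it comes from the linear model obtained by adding point summands to the regular data.

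Now fix $N$ and the total charge $k'$, so that $h\approx1+k'\alpha'/r^2$ at infinity. By (I), (II) and (3.4), the inequivalent chiral sheaves of the linear models are parametrized by
$$
\bigsqcup_{l=0}^{k'}\ \mathcal M_{k'-l}\times{\rm Sym}^l(\mathbf R^4),
$$
where $\mathcal M_c$ is the moduli space of smooth rank $N$ orthogonal instantons of charge $c$. This is the Uhlenbeck space, and (III) is proved. The classical gauge field on $U$ cannot see the multiplicities $m_j$, but the chiral algebra records them.

Finally, consider the model (3.3) at $\rho=0$. It has a second branch of vacua, with $X=0$ and $\phi$ arbitrary, and it is symmetric under exchange of the two multiplets. Witten [1] described two possibilities: the branches might be joined by a wormhole, or each might end in an infinite tube. Later arguments favored the tubes [5,20].

Applying (II) to each branch gives the exact metrics
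$$
\left(1+\frac{\alpha'}{|X|^2}\right)|dX|^2\qquad\text{and}\qquad\left(1+\frac{\alpha'}{|\phi|^2}\right)|d\phi|^2 .
$$
Both end in infinite tubes. By (2.24), this behavior is general: for every $k$ and all ADHM data, the locus where the $\phi$'s become massless lies at infinite distance in the exact metric.
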